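\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{exam}{Example}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\axiom}[1]{\medskip\noindent{\bf Axiom #1}:}
\newcommand{\step}[1]{\bigskip\noindent{\bf #1}}

\title{\Large\textsc{Choice Bracketing without\\ Independence across Sources}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision maker who faces several sources of risk may obey the independence axiom within each source and violate it across sources. We determine what independence within sources implies by itself. With two sources, a preference over independent risks either is bilinear or narrowly brackets one source. This allows us to drop Weak Multilinear Independence from both representation theorems of Zhang (2021) and to describe the larger classes that result. With any number of sources, and under correlation neglect, independence within sources is equivalent to self-consistent bracketing: each lottery is split into brackets, each bracket is evaluated by multilinear expected utility, and any two lotteries have a bracket in common. The brackets can be evaluated one after another if there are two sources or if utility is analytic. A three-source example shows that in general they cannot.
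\end{abstract}

\section{Introduction}

A household bears risk in its wages, its savings and the value of its house. It may compare two savings plans quite consistently while the other risks stay fixed, and still fail to combine the three risks as expected utility prescribes. It may judge one risk in isolation, which is narrow bracketing. It may also look only at marginal distributions, which is correlation neglect.

Zhang (2021) derives these heuristics, for two sources, from two fragments of the independence axiom. \emph{Conditional Independence} applies the axiom to one source while the lottery in the other is fixed. \emph{Weak Multilinear Independence} compares mixtures made at different backgrounds, possibly in different sources. His theorems have a striking form: on independent risks, the decision maker (DM) either has a bilinear utility or brackets a source narrowly, with nothing in between. His proof obtains this conclusion by extending the second axiom from local to global comparisons.

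We show that the conclusion does not need the second axiom, and we find its counterpart for any number of sources.

Theorem~\ref{thm:cn} keeps the other axioms of Zhang's first theorem as they are. The preferences that satisfy them are represented by $\sum_{x,y}w(x,y)P_1(x)P_2(y)$, by
\[
w\big(CE_{u_y}(P_1),\,y\big)\quad\text{with}\quad y=CE_v(P_2),
\]
or by the mirror image of the latter. In the displayed form the DM reduces source 2 to a certainty equivalent, which then determines her risk attitude in source 1. Thus, if each source affects her risk attitude in the other, she must have a bilinear expected utility.

Theorem~\ref{thm:cc} replaces correlation neglect by Zhang's Correlation Consistency. It adds exactly two models, expected utility and backward induction bracketing. For a DM who responds to correlation, Weak Multilinear Independence is therefore redundant.

Theorem~\ref{thm:n} treats $n$ sources under correlation neglect. The two-source result suggests a sequential procedure: evaluate one group of sources by multilinear expected utility, use the result to decide how to evaluate the next group, and continue. This conjecture is false for $n=3$, even under Weak Multilinear Independence. Sequential evaluation requires a bracket that is used for \emph{all} lotteries. What Conditional Independence gives is a common bracket for \emph{any two} lotteries. This weaker property still determines certainty equivalents, through a system of equations that always has an essentially unique solution, and it leads to an exact characterization. The sequential procedure is recovered when utility is analytic in probabilities.

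\bigskip
\noindent{\bf Related Literature.} The framework and the axioms for two sources come from Zhang (2021). The closest subsequent work is Ke and Zhang (2026), which extends the two-dimensional analysis of Zhang (2023) to any number of dimensions. They organize the dimensions in one rooted tree of clusters and evaluate a cluster conditionally on the realizations of its ancestors. Their axioms include conditions that relate different dimensions. Under correlation neglect we impose no independence condition of that kind. The two classes are not nested. Their recursive models can violate Conditional Independence, while ours include multilinear utility with correlation neglect, as well as preferences with no order of evaluation. Fishburn and Roberts (1978) and Fishburn (1982) characterize multilinear utility with an independence axiom that does compare mixtures across backgrounds.

The pattern behind our three-source example is known in other fields. It is that of Berry's (1978) stable but non-sequential function and of the Lugano process of Ara\'ujo and Feix and of Baumeler and Wolf (2016). Our consistency condition on brackets parallels the description of such processes by unambiguous product bases in Dourdent et al.\ (2025), and Lemma~\ref{lem:ce} parallels their unique fixed points. Our contribution is to derive this structure from an axiom on preferences.

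\section{Primitives}

Let $N=\{1,\dots,n\}$, $n\ge2$, be the set of sources. Outcomes in source $i$ form a nondegenerate closed interval $X_i\ni0$, bounded or not. We write $X_S=\prod_{i\in S}X_i$ and $X=X_N$. The set $\cP$ of finitely supported lotteries on $X$ carries the topology of weak convergence. The marginal of $P$ in source $i$ is $P_i$, and $\hat\cP$ is the set of \emph{product lotteries} $(P_1,\dots,P_n)$. We identify an outcome $x$ with the sure lottery $\delta_x$.

The primitive is a relation $\succsim$ on $\cP$. For $P\in\hat\cP$ and $S\subseteq N$, the \emph{conditional preference} $\succsim_{S|P}$ ranks product lotteries on $X_S$ when the other marginals are fixed at $P_{-S}$.

A function is \emph{regular} if it is continuous, bounded and strictly increasing. For a function $v$ on $X_S$, the \emph{score} of $P$ is
\[
v(P)=\sum_{x_S}v(x_S)\prod_{i\in S}P_i(x_i).
\]
If $v$ is regular on $X_i$, we put $CE_v(P_i)=v^{-1}(v(P))$.

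\section{Representations}

\subsection{Benchmarks}

The following two-source models appear in Zhang (2021). Let $P_{2|x}$ be the conditional distribution of source 2 given the outcome $x$ in source 1.

\begin{definition}
\emph{Expected utility} (EU), \emph{expected utility with correlation neglect} (EU-CN) and \emph{backward induction bracketing} (BIB) are, in this order,
\[
\sum_{x,y}w(x,y)P(x,y),\qquad \sum_{x,y}w(x,y)P_1(x)P_2(y),\qquad \sum_x w\big(x,CE_v(P_{2|x})\big)P_1(x).
\]
Here $v$ and $w$ are regular, except that in BIB $w$ need not be bounded.\footnote{Zhang requires a bounded $w$, but the axioms do not deliver one. On $[0,1]\times[0,\infty)$, BIB with $w(x,y)=x+y$ and $v(y)=-e^{-y}$ satisfies all his axioms, and $w$ is cardinally unique.}
\end{definition}

\subsection{Conditional Bracketing}

\begin{definition}
Let $n=2$. A \emph{conditional backward bracketing} (CBB-CN) representation is
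\[
V(P)=w\big(CE_{u_y}(P_1),y\big),\qquad y=CE_v(P_2),
\]
where $w$, $v$ and all $u_y$ are regular, and for each $p$ the map $y\mapsto w(CE_{u_y}(p),y)$ is strictly increasing, strictly decreasing or constant. \emph{Conditional forward bracketing} (CFB-CN) is obtained by exchanging the sources.
\end{definition}

Zhang's generalized backward model (GBIB-CN) is the case in which each $u_y$ is either one fixed index or the section $w(\cdot,y)$. Conditional bracketing removes this tie between risk attitudes and the cardinal properties of $w$.

\subsection{Self-Consistent Bracketing}

Now let $n$ be arbitrary. A \emph{bracket} is a pair $(S,v)$, where $\emptyset\ne S\subseteq N$ and $v$ is regular on $X_S$. Indices that differ by a positive affine transformation are identified. A \emph{bracketing} is a set of brackets whose sets of sources partition $N$.

\begin{definition}
A \emph{scheme} assigns a bracketing $\cB(x)$ to each $x\in X$ so that
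\begin{equation}\label{eq:scheme}
\cB(x)\ne\cB(y)\ \Longrightarrow\ v(x)\ne v(y)\ \text{ for some }(S,v)\in\cB(x)\cap\cB(y).
\end{equation}
An outcome $x$ is a \emph{certainty equivalent} of $P$ if $v(x)=v(P)$ for all $(S,v)\in\cB(x)$.
\end{definition}

Condition \eqref{eq:scheme} involves only sure outcomes. It says that the DM brackets two situations differently only if some bracket that she uses in both tells them apart. The certainty equivalent appears on both sides of its defining equations, since it selects the brackets. No ambiguity results.

\begin{lemma}\label{lem:ce}
Under any scheme, every lottery has a certainty equivalent, and all its certainty equivalents have the same bracketing $\cB(P)$. If $(S,v)\in\cB(P)$ and $Q_i=P_i$ for all $i\notin S$, then $(S,v)\in\cB(Q)$.
\end{lemma}

\begin{definition}
A \emph{self-consistent bracketing} (SCB) representation consists of a scheme and a regular $w$ on $X$ such that $w$ takes a single value $V(P)$ on the certainty equivalents of each $P$, and $V$ represents $\succsim$.
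\end{definition}

A constant scheme with the single set $N$ gives EU-CN. A constant scheme of singletons gives narrow bracketing of every source.

\section{Axioms}

\axiom{Weak Order} The relation $\succsim$ is a complete preorder.

\axiom{Monotonicity} If $P\neq x$ and every outcome of $P$ is coordinatewise at least $x$, then $P\succ x$. The same holds with ``at most'' and $x\succ P$.

\axiom{Product Continuity} The product lotteries strictly better than a given lottery form an open subset of $\hat\cP$, and so do those strictly worse.

\axiom{Conditional Independence} For all $i$, $P\in\hat\cP$, lotteries $p,q,r$ on $X_i$ and $\alpha\in(0,1)$, $p\succ_{i|P}q$ implies $\alpha p+(1-\alpha)r\succ_{i|P}\alpha q+(1-\alpha)r$.

\medskip
For comparison we recall Weak Multilinear Independence, which we do \emph{not} assume. Call two product lotteries similar if they differ in one source only, by marginals that are indifferent when the other sources pay $0$. The axiom requires $\alpha P+(1-\alpha)R\succ\alpha Q+(1-\alpha)R'$ whenever $P$ is similar to $R$, $Q$ is similar to $R'$, $P\succ Q$ and $R\sim R'$.

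\subsection{Correlation Neglect}

\axiom{Correlation Neglect} Every $P$ is indifferent to $(P_1,\dots,P_n)$.

\begin{theorem}\label{thm:cn}
Let $n=2$ and let $\succsim$ satisfy Weak Order, Monotonicity, Product Continuity and Correlation Neglect. The following are equivalent:

i). $\succsim$ satisfies Conditional Independence;

ii). $\succsim$ has an EU-CN, a CBB-CN or a CFB-CN representation.
\end{theorem}

Without Correlation Neglect, Theorem~\ref{thm:cn} and Theorem~\ref{thm:n} below still describe the restriction of $\succsim$ to $\hat\cP$.

\subsection{Correlation Sensitivity}

Let $n=2$. Two lotteries are \emph{compatible} if their first marginals have disjoint supports. For $\epsilon\in\bR^2$, let $P^\epsilon$ be $P$ shifted by $\epsilon$ and truncated at the endpoints of $X_1$ and $X_2$.

\axiom{Correlation Consistency} Let $P\succ Q$ have the same marginals, and let $R\sim R'$ both be compatible with $P$. Then $\alpha P+(1-\alpha)R\succ\alpha Q+(1-\alpha)R'$ for all $\alpha\in(0,1)$.

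\axiom{Weak Continuity} Product Continuity holds. The sets $\{\alpha:\alpha P+(1-\alpha)Q\succ R\}$ and $\{\alpha:R\succ\alpha P+(1-\alpha)Q\}$ are open in $[0,1]$. If $P\succ Q$, then $P^\epsilon\succ Q$ and $P\succ Q^\epsilon$ for all sufficiently small $\epsilon$.

\medskip
Zhang imposes the last requirement only for sure gains. We allow sure losses too, in order to move probability off an upper endpoint. All his representations satisfy our version. If $X_1$ and $X_2$ are unbounded above, our proof needs only his.

\begin{theorem}\label{thm:cc}
Let $n=2$ and let $\succsim$ satisfy Weak Order, Monotonicity and Weak Continuity. The following are equivalent:

i). $\succsim$ satisfies Conditional Independence and Correlation Consistency;

ii). $\succsim$ has an EU, BIB, EU-CN, CBB-CN or CFB-CN representation.
\end{theorem}

\subsection{Many Sources}

For general $n$ we ask that more be better at every background. All of Zhang's representations have this property.

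\axiom{Conditional Monotonicity} For all $i$ and $P\in\hat\cP$, $x_i>y_i$ implies $x_i\succ_{i|P}y_i$.

\begin{theorem}\label{thm:n}
Let $n\ge2$ and let $\succsim$ satisfy Weak Order, Conditional Monotonicity, Product Continuity and Correlation Neglect. The following are equivalent:

i). $\succsim$ satisfies Conditional Independence;

ii). $\succsim$ has an SCB representation.

Moreover, one representation is finest: at each outcome, its partition of $N$ refines that of every other SCB representation of $\succsim$.
\end{theorem}

\section{Proof Sketch}

Call two sources linked if each affects the risk attitude in the other. Take two linked sources with three outcomes each, so that lotteries in each source form a triangle. An indifference set assigns a line in the second triangle to each point of the first, and conversely. A local form of the fundamental theorem of projective geometry shows that this set has a bilinear equation. No differentiability is assumed.

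Next, consider moves that change one source and preserve utility. By Chow's theorem, these moves are rich enough to make the bilinear function represent the whole preference. The same reasoning gives a multilinear utility on any set of sources connected by links. The maximal such sets are the brackets.

It remains to show that two lotteries always share a bracket. If they did not, we could pass indefinitely from one bracket to another whose evaluation it affects. This influence is transitive up to small perturbations, so some two brackets would affect each other. That is impossible, because they would then be one bracket.

\section{Applications and Discussions}

\subsection{Income Effects on Risk Attitudes}

\begin{exam}
Let $X=[0,1]^2$, let $y$ be the mean of $P_2$, and put
\[
V(P)=CE_{u_y}(P_1)+y,\qquad u_y(x)=-e^{-x/(1+y)}.
\]
This DM adds up sure payments, and a better prospect in source 2 makes her less risk averse in source 1. She satisfies the axioms of Theorem~\ref{thm:cn}, but she belongs to none of Zhang's classes. His forward model would make $u_y$ independent of $y$. EU-CN and GBIB-CN would provide a function $\phi$ such that $\phi(\cdot+y)$ is equivalent to $u_y$ for all but at most one $y$. Then $\phi$ would have absolute risk aversion $1/(1+y)$ on $[y,1+y]$ for all those $y$, which is impossible.
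\end{exam}

\subsection{The Order of Evaluation}

Call $\succsim$ \emph{sequential} if there is a bracket $(S,v)$ whose score represents $\succsim_{S|P}$ for every $P\in\hat\cP$ and, when $S\ne N$, the preference over the remaining sources given any sure $x_S$ is again sequential.

\begin{corollary}\label{cor:seq}
A preference satisfying the axioms of Theorem~\ref{thm:n} is sequential if $n=2$. It is also sequential if it has a continuous utility on $\hat\cP$ that is real analytic in the probabilities whenever the supports are fixed.
\end{corollary}

\begin{exam}
Let $X=[-1,1]^3$. Write $m_i$ and $\sigma_i$ for the first and second moments of $P_i$, and let $m^+=\max\{m,0\}$ and $m^-=\max\{-m,0\}$. Put
\[
V(P)=m_1+m_2+m_3+\tfrac14\big(m_2^+m_3^-\sigma_1+m_3^+m_1^-\sigma_2+m_1^+m_2^-\sigma_3\big).
\]
If $m_2>0>m_3$, the last two products vanish, and the conditional preference in source 1 has the strictly increasing index $z+\frac14m_2^+m_3^-z^2$. Otherwise $V$ depends on $P_1$ only through $m_1$, with slope at least $3/4$. The other sources behave in the same way by cyclic symmetry. Hence the axioms of Theorem~\ref{thm:n} hold. Weak Multilinear Independence also holds, because $V$ is affine along mixtures in one source that preserve its mean.

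This preference is not sequential. Every nonempty proper subset $S$ contains a source whose index changes with a source outside $S$. The set $S=N$ fails too. Under a multilinear utility, the normalized index of source 1 would be a rational function along segments in source 2. For $m_3=-1$, however, it is constant while $m_2\le0$ and varies afterwards.
\end{exam}

\section{Conclusion}

Independence within each source is enough to produce brackets and multilinear expected utility inside them. It produces an order of evaluation for two sources, but not for three. Our theorems take monotonicity and continuity as assumptions on the preference, and we have not translated them into conditions on the indices alone. We also leave open the classification for three or more sources when the DM responds to correlation.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
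Baumeler, \"A. and S. Wolf (2016): ``The space of logically consistent classical processes without causal order,'' \emph{New Journal of Physics}, 18, 013036.

Berry, G. (1978): ``Stable models of typed $\lambda$-calculi,'' \emph{Lecture Notes in Computer Science}, 62, 72--89.

Chow, W.-L. (1939): ``\"Uber Systeme von linearen partiellen Differentialgleichungen erster Ordnung,'' \emph{Mathematische Annalen}, 117, 98--105.

Debreu, G. (1964): ``Continuity properties of Paretian utility,'' \emph{International Economic Review}, 5, 285--293.

Dourdent, H., K. Simonov, A. Leitherer, E.-C. Boghiu, R. Kunjwal, S. Halder, R. Augusiak and A. Ac\'in (2025): ``Paradox-free classical non-causality and unambiguous non-locality without entanglement are equivalent,'' arXiv:2512.23599.

Fishburn, P. C. (1982): \emph{The Foundations of Expected Utility}, Reidel.

Fishburn, P. C. and F. S. Roberts (1978): ``Mixture axioms in linear and multilinear utility theories,'' \emph{Theory and Decision}, 9, 161--171.

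Herstein, I. N. and J. Milnor (1953): ``An axiomatic approach to measurable utility,'' \emph{Econometrica}, 21, 291--297.

Ke, S. and M. Zhang (2026): ``Decision making under multidimensional risk,'' arXiv:2608.05043.

Shiffman, B. (1995): ``Synthetic projective geometry and Poincar\'e's theorem on automorphisms of the ball,'' \emph{L'Enseignement Math\'ematique}, 41, 201--215.

Zhang, M. (2021): ``A theory of choice bracketing under risk,'' arXiv:2102.07286.

Zhang, M. (2023): ``Procedural expected utility,'' working paper.\par}

\section*{Appendix: Omitted Proofs}

We use three published results.
\begin{itemize}
\item \emph{Shiffman (1995, Theorem 3).} Let $U$ be a connected open subset of the real projective plane, and let $\mathcal L$ be an open set of lines that meet $U$ and together cover it. A continuous injection of $U$ into the projective plane that maps $L\cap U$ into a line for each $L\in\mathcal L$ is the restriction of a projective transformation.
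\item \emph{Chow (1939).} If smooth vector fields on a connected manifold, together with their Lie brackets, span every tangent space, then any two points are joined by finitely many arcs of their integral curves.
\item \emph{Herstein and Milnor (1953).} A mixture-continuous weak order on a convex set has an affine representation if $\mu\sim\mu'$ implies $\frac12\mu+\frac12\nu\sim\frac12\mu'+\frac12\nu$.
\end{itemize}

By Debreu (1964), $\succsim$ has a bounded continuous utility $V$ on $\hat\cP$. Under Conditional Independence, each $\succsim_{i|P}$ is an expected utility preference, possibly trivial.

\emph{If the score of a strictly increasing $v$ represents some $\succsim_{S|P}$, then $v$ is regular.} Indeed, the score and $V$ are related by an increasing bijection between intervals, so the score is weakly continuous. If $v(x^m)\to\infty$, mix each coordinate of a fixed $x^0$ with $\max\{x_i^m,x_i^0\}$, using weights that tend to zero slowly. These lotteries converge to $x^0$ while their scores diverge, a contradiction. The lower bound is symmetric.

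Steps 1--5 are finite-dimensional. The theorems are deduced afterwards.

\step{Step 1: Systems.}
Let $K=K_1\times\dots\times K_n$, where each $K_i$ is a simplex with two marked vertices $\bot_i$ and $\top_i$. A \emph{system} is a continuous $V:K\to\bR$ such that every $V(\cdot,P_{-i})$ is a strictly increasing transformation of an affine function $\theta_i(P)$, whose minimum $0$ is attained only at $\bot_i$ and whose maximum $1$ only at $\top_i$. We allow $n=1$. Put $e_i=\top_i-\bot_i$, and identify $\theta_i(P)$ with its linear part. It does not depend on $P_i$.

The \emph{$S$-fiber} through $P$ consists of the points that agree with $P$ outside $S$. It carries a subsystem. We identify $\succsim_{S|P}$ with the function that sends $Q_S$ to the unique $\lambda$ for which $Q_S$ is indifferent to $(\lambda\top_i+(1-\lambda)\bot_i)_{i\in S}$. This function depends continuously on $P$ in the supremum norm. For $S=\{i\}$ it is $\theta_i(P)$.

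A \emph{box} is a product of convex relatively open subsets of the $K_i$. A \emph{slide} is a segment along which one source moves and $V$ is constant. A function is \emph{multi-affine} if it is affine in each source.

\begin{lemma}\label{lem:basic}
(i) A function on a convex open set that is constant on the level sets of each of two non-proportional linear functionals is constant.

(ii) The level sets of a system $V$ in $\inte K$ are connected. A continuous map $g$ from $K$ to a metric space that is locally constant on them is a function of $V$ on $K$. If $g$ is locally a strictly increasing transformation of $V$ in $\inte K$, it is one on $K$.

(iii) Two multi-affine representations of a system differ by a positive affine transformation.
\end{lemma}

\begin{proof}
(i) The two kernels span the space, so the function is locally constant.

(ii) Join two interior points of level $t$ by a segment $P^\lambda$. For $\mu\in(-1,1)$, mix each coordinate of $P^\lambda$ with weight $|\mu|$ on $\top_i$ if $\mu\ge0$, and on $\bot_i$ if $\mu<0$. The value increases strictly in $\mu$ from $V(\bot)$ to $V(\top)$. It equals $t$ at a unique $\mu(\lambda)$, which is continuous and vanishes at both ends. This proves connectedness. Hence $g=\gamma\circ V$ on $\inte K$, and moving along $e_1$ shows that $\gamma$ is continuous on $(V(\bot),V(\top))$. The remaining claims follow by continuity, since the two extreme levels are single points.

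(iii) Moving along $e_1$ shows that the transformation relating them is affine near each interior level.
\end{proof}

\step{Step 2: A multi-affine representation extends from any open set.}
Let $T$ be multi-affine, with no $\partial_{e_i}T$ identically zero. Then $\theta_i^T=\nabla_iT/\partial_{e_i}T$ is a rational function. Join $i$ and $j$ by an edge if $\theta_i^T$ depends on $P_j$ and $\theta_j^T$ depends on $P_i$. We call $T$ \emph{connected} if this graph is connected.

\begin{lemma}\label{lem:chow}
Let $T$ be connected, with all $\partial_{e_i}T>0$ on an open set $U\subseteq\inte K$. A continuous map $g$ on $U$ that is constant along the slides of $T$ in $U$ is locally a function of $T$.
\end{lemma}

\begin{proof}
For a direction $d$ in $K_i$, the integral curves of $Y_{i,d}=d-\theta_i^T(d)e_i$ are slides. For $i\ne j$,
\[
[Y_{i,d},Y_{j,d'}]=\big(Y_{j,d'}\theta_i^T(d)\big)e_i-\big(Y_{i,d}\theta_j^T(d')\big)e_j .
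\]
If $ij$ is an edge, the first coefficient is a nonzero rational function for some $d,d'$. Otherwise, for generic $P_{-\{i,j\}}$, slides in source $j$ would preserve $\theta_i^T$ at two values of $P_i$ with different $\theta_j^T$. By Lemma~\ref{lem:basic}(i), $\theta_i^T$ would not depend on $P_j$.

Choose such a Lie bracket for each edge of a spanning tree. Off the zero set $Z$ of a nonzero polynomial, none of them vanishes. Each annihilates $T$, so both of its coefficients are nonzero. These $n-1$ vectors are therefore independent, and together with the $Y_{i,d}$ they span $\ker dT$. By Chow's theorem, $g$ is locally constant on the level sets of $T$ in $U\setminus Z$.

Near any point of $U$, replace the affine coordinate along $e_1$ by $T$. The inverse of this change of coordinates is rational. A segment in the new coordinates that keeps $T$ constant and starts outside $Z$ thus meets $Z$ finitely often, so $g$ is constant on it. By continuity the same holds for segments that start in $Z$.
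\end{proof}

\begin{lemma}\label{lem:rigid}
Let $V$ be a system and let $T$ be connected. If on some nonempty open set each $\nabla_iT$ is a positive multiple of $\theta_i$, then $T$ represents $V$ on $K$.
\end{lemma}

\begin{proof}
Let $H$ be the set of interior points near which the hypothesis holds. By Lemma~\ref{lem:chow}, $H$ is also the set of interior points near which $T=\psi\circ V$ for a strictly increasing $\psi$.

The set $H$ is invariant under slides in $\inte K$. To see this, let $P\in H$ slide to $P'$ in source 1, and let $Q'$ be near $P'$. For a small $\lambda$, the point $Q=(P_1+\lambda e_1,Q'_{-1})$ is indifferent to $Q'$. Since $Q$ is near $P$, we have $T(Q')=T(Q)=\psi(V(Q))=\psi(V(Q'))$. Thus $P'\in H$.

We use induction on $n$, the case $n=1$ being clear. Let source 1 be a leaf of a spanning tree, and let $O_1$ and $O_{-1}$ be the projections of $H$. For generic $p\in O_1$, the function $T(p,\cdot)$ is connected, so it represents $V(p,\cdot)$ by induction. By continuity,
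\begin{equation}\label{eq:grad}
\nabla_kT=(\partial_{e_k}T)\,\theta_k\quad\text{on }O_1\times K_{-1},\qquad k\ne1 .
\end{equation}
The factor $\partial_{e_k}T$ is affine in $p$ and positive on a dense subset of the open set $O_1$, so it is positive on $O_1$. The condition for source 1 holds on $K_1\times O_{-1}$. Hence $H=O_1\times O_{-1}$.

Source 1 lies on an edge, so $\theta_1$ takes two values on $O_{-1}$. Invariance under slides and Lemma~\ref{lem:basic}(i), applied to the indicator of $O_1$, give $O_1=\inte K_1$. So \eqref{eq:grad} holds on $\inte K$ with a positive factor. Repeating the argument with another leaf covers $k=1$. Thus $H=\inte K$, and Lemma~\ref{lem:basic}(ii) applies.
\end{proof}

\step{Step 3: Mutual dependence forces multilinearity.}
Sources $i$ and $j$ are \emph{linked at $P$} if $\theta_i$ is nonconstant on the $j$-fiber and $\theta_j$ is nonconstant on the $i$-fiber through $P$. This is an open condition that does not involve $P_i$ or $P_j$.

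\begin{lemma}\label{lem:plane}
A system of two linked sources in which $K_1$ and $K_2$ are triangles has a connected multi-affine representation.
\end{lemma}

\begin{proof}
Since $\theta_2$ takes two values in the interior, Lemma~\ref{lem:basic}(i) shows that some interior slide in source 2 changes $\theta_1$. So there are interior $p^0,q^0,q^1$ with
\[
V(p^0,q^0)=V(p^0,q^1)=t,\qquad \theta_1(q^0)\ne\theta_1(q^1).
\]
Choose affine coordinates $q=(b,r)$ in which $e_2=(0,1)$ and $q^k$ has $b=k$. On a small convex neighborhood $U$ of $p^0$, define continuous functions $R_0,R_1$ by $V(p,(k,R_k(p)))=t$. Indifference sets in source 2 are segments. Hence, for $p\in U$ and $0<b<1$,
\begin{equation}\label{eq:sign}
V(p,(b,r))-t\quad\text{has the sign of}\quad r-(1-b)R_0(p)-bR_1(p).
\end{equation}

Shrink $U$ so that $\theta_1(0,R_0(p))\ne\theta_1(1,R_1(p))$ on $U$. Then $\Phi=(R_0,R_1)$ is injective, because $\Phi(p)=\Phi(p')$ puts $p-p'$ in the kernels of both functionals. By invariance of domain, $\Phi$ is a homeomorphism onto a connected open set. By \eqref{eq:sign}, $\Phi^{-1}$ maps each line $(1-b)r_0+br_1=r$, $0<b<1$, into an indifference line of $V(\cdot,(b,r))$. These lines form an open family that covers the plane. Shiffman's theorem gives $R_k=N_k/D$, where $N_0,N_1,D$ are linearly independent affine functions and $D>0$ on $U$.

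Put $T(p,q)=rD(p)-(1-b)N_0(p)-bN_1(p)$. By \eqref{eq:sign}, $T$ has the sign of $V-t$ near $(p^0,\frac12q^0+\frac12q^1)$. Every fiber close to this point crosses the level $t$ nearby. So $\nabla_1T$ and $\nabla_2T$ are positive multiples of $\theta_1$ and $\theta_2$ on an open set. The $3\times3$ coefficient matrix of $T$ is nonsingular. Thus each gradient has two linearly independent affine components, and $T$ is connected. Lemma~\ref{lem:rigid} completes the proof.
\end{proof}

\begin{proposition}\label{prop:multi}
If the links at some point connect $N$, the system has a connected multi-affine representation.
\end{proposition}

\begin{proof}
Say that $i$ and $j$ are \emph{aligned} at $Q$ if one strictly increasing transformation of $V$ is affine on both the $i$-fiber and the $j$-fiber through $Q$.

Suppose that the edges of a spanning tree are aligned throughout an open set. We claim that a strictly increasing transformation of $V$ is multi-affine on some box. Choose a compact interval $J$ and a small interior box $U$ such that $V(U)\subseteq J$ and every one-source fiber through $U$ attains all values in $J$. For $Q\in U$, there is a unique increasing homeomorphism $\psi_i^Q:J\to[0,1]$ that makes $V$ affine on the part of the $i$-fiber with values in $J$. It does not depend on $Q_i$. By alignment it does not depend on $i$ either. Hence it does not depend on $Q$, which proves the claim.

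Let $n=2$. Consider the pairs $(p,q)$ with
\[
\theta_1(q)(p)\ne\theta_1(\bot_2)(p),\qquad \theta_2(p)(q)\ne\theta_2(\bot_1)(q).
\]
They form a nonempty open set: choose $p,q$ with $\theta_1(q)\ne\theta_1(\bot_2)$ and $\theta_2(p)\ne\theta_2(\bot_1)$, and perturb first $p$ and then $q$. For such a pair, Lemma~\ref{lem:plane} applies to the triangles with vertices $\bot_1,\top_1,p$ and $\bot_2,\top_2,q$. The resulting transformation of $V(\cdot,q)$ is a function of $\theta_1(q)$ and is affine on $[\bot_1,\top_1]$, so it is affine on all of $K_1$. The same holds in source 2, so the sources are aligned at $(p,q)$. The claim gives a multi-affine $T$ on a box. On the triangles the $\theta_i$ are nonconstant rational functions, so they are not locally constant at $(p,q)$. Thus $T$ is connected, and Lemma~\ref{lem:rigid} applies.

For general $n$, the links of a spanning tree persist on an open set. There, by the two-source case, each edge $ij$ is aligned, and $\theta_i$ and $\theta_j$ are nonconstant rational functions on each other's fibers. The claim again gives a connected $T$ on a box, and Lemma~\ref{lem:rigid} applies.
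\end{proof}

\step{Step 4: Blocks.}
Call $S$ \emph{joint at $P$} if the links among its members connect it at some point of the $S$-fiber through $P$. Singletons are always joint. By Proposition~\ref{prop:multi}, $S$ is joint exactly when $\succsim_{S|P}$ has a connected multi-affine representation. In that case the links connect $S$ on a dense subset of the fiber. Being joint is an open condition on $P$.

If $S$ and $S'$ overlap and are joint at $P$, then so is $S\cup S'$. Indeed, perturb $P_S$ so that the links connect $S$ while $S'$ remains joint. Then perturb the coordinates in $S'$ so that the links connect $S'$ while those in $S$ persist. The maximal joint sets therefore form a partition $\pi(P)$. We call them \emph{blocks}. The definitions give three facts.
\begin{enumerate}
\item[(B1)] A block $S$ remains a block along its own fiber.
\item[(B2)] If $S$ is a block at $P^m\to P$ and is joint at $P$, it is a block at $P$.
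\item[(B3)] If a union of blocks is held fixed, the blocks of the remaining subsystem at $P$ are the remaining blocks.
\end{enumerate}

\begin{lemma}\label{lem:stat}
Let $V$ and $V'$ be systems on $K$, and let a connected $T$ represent $V$. Suppose that a nonconstant continuous map $g$ on a box $U$ is a function of $T$ and is constant along the slides of $V'$ in $U$. Then $T$ represents $V'$.
\end{lemma}

\begin{proof}
Write $g=\gamma\circ T$, and choose a level $\tau$, attained in the interior of $U$, at which $\gamma$ is not locally constant. At every interior point of $U$ of level $\tau$ we have $\theta_i'=\theta_i^T$. Otherwise a slide of $V'$ would cross all levels near $\tau$. The equality does not involve coordinate $i$, and moving along $e_i$ brings any nearby point back to level $\tau$. So the equality holds for all $i$ on an open set, and Lemma~\ref{lem:rigid} applies.
\end{proof}

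\begin{lemma}\label{lem:two}
If $S$ and $R$ are distinct blocks at $P$, then $\succsim_S$ is constant on the $R$-fiber or $\succsim_R$ is constant on the $S$-fiber. Consequently, if $Q\sim P$ and $Q$ differs from $P$ only within a block, then $\pi(Q)=\pi(P)$ and all blocks keep their conditional preferences.
\end{lemma}

\begin{proof}
We first show:
\begin{quote}
$(*)$ If $S$ is a block and $j\notin S$, then $\theta_j$ is a function of $V$ on the $S$-fiber. If it is nonconstant there, then $\succsim_S$ is constant on the $j$-fiber.
\end{quote}
By (B1), no $i\in S$ is linked to $j$ anywhere on the $S$-fiber, whatever $P_j$ is. So either $\theta_j$ does not depend on $P_i$, or a slide in source $i$ is a slide for every $P_j$. In both cases that slide preserves $\theta_j$. Now $(*)$ follows from Lemmas~\ref{lem:chow}, \ref{lem:basic}(ii) and \ref{lem:stat}.

Work in the subsystem on $S\cup R$, with points $(q_S,q_R)$. Let $O_R$ be the component of $P_R$ in the open set of those $q_R$ at which $S$ is joint. Define $O_S$ symmetrically. The set $S\cup R$ is not joint, so on $O_S\times O_R$ the blocks are $S$ and $R$. If $\succsim_S$ is constant on $O_R$, then $O_R$ is also closed, so $O_R=K_R$ and we are done. The same holds with the roles exchanged.

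Suppose then that $\succsim_R$ differs at $q_S,q_S'\in O_S$. By Lemma~\ref{lem:rigid}, the rational functions $\theta_j(q_S,\cdot)$ and $\theta_j(q_S',\cdot)$ differ for some $j\in R$. They differ on a dense set. By $(*)$ and continuity, $\succsim_S$ is constant on the $j$-fiber through every point of $O_R$.

Fix $i\in S$ and any $q_S\in O_S$. By $(*)$ for the block $R$, the map $\theta_i(q_S,\cdot)$ is a function of $V(q_S,\cdot)$. The $j$-fiber through an interior point of $O_R$ attains all nearby values of $V$. Hence $\theta_i(q_S,\cdot)$ is locally constant at such points, and so it is constant on $O_R$. By Lemma~\ref{lem:rigid}, $\succsim_S$ is constant on $O_R$. This proves the first statement.

Now let $Q\sim P$ lie on the fiber of the block $S$, and let $R$ be another block. Either $\succsim_R$ is constant on that fiber, or $Q_S$ and $P_S$ are indifferent at every $q_R$. In both cases $\succsim_{R|Q}$ equals $\succsim_{R|P}$. So every block at $P$ is joint at $Q$. By (B1) we may exchange $P$ and $Q$, so the partitions coincide.
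\end{proof}

Say that a block $S$ \emph{persists along $R$} at $P$ if, at every point of the $R$-fiber, $S$ is a block with the same conditional preference. This property does not involve $P_S$.

\begin{lemma}\label{lem:persist}
Of two distinct blocks $S$ and $R$ at $P$, at least one persists along the other.
\end{lemma}

\begin{proof}
Suppose first that $\succsim_R$ is nonconstant on the $S$-fiber. Then $\succsim_S$ is constant on the $R$-fiber. At any point of that fiber, $S$ therefore lies in a block $S'\neq R$. The preference $\succsim_R$ is nonconstant on the $S'$-fiber, so $\succsim_{S'}$ is constant on the $R$-fiber by Lemma~\ref{lem:two}. Thus $S'$ is joint at $P$, and $S'=S$. So $S$ persists.

By symmetry, it remains to treat the case in which $\succsim_S$ is constant on the $R$-fiber but $S$ does not persist. At some point $P'$ of that fiber, $S$ lies in a larger block $S'$. Since $S'$ is not joint at $P$, the preference $\succsim_{S'}$ is nonconstant on the $R$-fiber. By the first paragraph, $R$ persists along $S'$ at $P'$. Hence it persists along $S$ at $P$.
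\end{proof}

\step{Step 5: Any two points share a block.}

\begin{proposition}\label{prop:common}
For all $P,Q\in K$ there is $S\in\pi(P)\cap\pi(Q)$ such that $\succsim_{S|P}$ equals $\succsim_{S|Q}$.
\end{proposition}

\begin{proof}
We first prove, by induction on $n$, the weaker statement with only $S\in\pi(Q)$ required. It is trivial for $n=1$. Fix $P$, and let $\Omega$ be the set of $Q$ for which it fails. By (B2), $\Omega$ is open. Suppose that $\Omega\ne\emptyset$. Among the partitions that occur in $\Omega$, choose $\pi^*$ with the fewest blocks. Joint sets remain joint nearby, so $\Omega^*=\{Q\in\Omega:\pi(Q)=\pi^*\}$ is open.

\emph{(a) For each $Q\in\Omega^*$ and $C\in\pi^*$, the $C$-fiber through $Q$ has a point in $\Omega^*$ at which $\succsim_D$ is not locally constant along that fiber, for some $D\in\pi^*\setminus\{C\}$.}

Otherwise, consider the points of the fiber with the same blocks and block preferences as $Q$. They lie in $\Omega^*$ and form an open subset of the fiber, which is closed by (B2). So $(P_C,Q_{-C})\in\Omega^*$. This is absurd if $C=N$. If $C\neq N$, it contradicts (B3) and the induction hypothesis for the subsystem with $P_C$ fixed.

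For distinct $A,C\in\pi^*$, let $E(A,C)$ be the set of points of $\Omega^*$ at which $C$ does not persist along $A$. It is open by (B2), and it is disjoint from $E(C,A)$ by Lemma~\ref{lem:persist}. Let $\bar E(A,C)$ be its closure in $\Omega^*$. Within $\Omega^*$, membership in these two sets does not depend on the coordinates in $C$.

\emph{(b) Let $A,C,D\in\pi^*$ be distinct. If $Q\in\bar E(A,C)$ and $\succsim_D$ is not locally constant along the $C$-fiber at $Q$, then $Q\in\bar E(A,D)$.}

Otherwise, take a box $U\subseteq\Omega^*$ around $Q$ that misses $E(A,D)$. On $K_A\times U_{-A}$, the set $D$ is a block, and $\succsim_D$ is a continuous function $g$ of the coordinates outside $A$. By Lemma~\ref{lem:two}, at every value of the coordinates in $A$, the function $g$ is unchanged by indifferent moves within a block other than $D$. This includes all slides in sources outside $A\cup D$.

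Choose $Q'\in E(A,C)\cap U$ so close to $Q$ that $g$ is nonconstant on the $C$-fiber through $Q'$ within $U$. Let $Q''$ be any point on the $A$-fiber through $Q'$. Lemma~\ref{lem:stat}, applied on $U_C$, shows that $\succsim_{C|Q''}$ equals $\succsim_{C|Q'}$. So $C$ lies in a block $C^+$ at $Q''$, which is disjoint from $A\cup D$. Apply Lemma~\ref{lem:stat} on $U_{C^+}$ with the roles of $Q'$ and $Q''$ exchanged. It shows that $\succsim_{C^+}$ is the same at both points. Hence $C^+$ is joint at $Q'$, and $C^+=C$. Thus $C$ persists along $A$ at $Q'$, a contradiction.

Now iterate (a), starting from any $Q^1\in\Omega^*$ and $C_1\in\pi^*$. We obtain points $Q^{m+1}\in\Omega^*$ on the $C_m$-fiber through $Q^m$, and blocks $C_{m+1}\ne C_m$ whose preferences are not locally constant along that fiber at $Q^{m+1}$. In particular $Q^{m+1}\in E(C_m,C_{m+1})$.

Let $C_l=C_k=A$, with $k<l$, be the first repetition. We have $Q^{k+1}\in\bar E(A,C_{k+1})$. If $k<m<l$ and $Q^m\in\bar E(A,C_m)$, then $Q^{m+1}\in\bar E(A,C_m)$. If also $m+1<l$, (b) gives $Q^{m+1}\in\bar E(A,C_{m+1})$. Therefore
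\[
Q^l\in\bar E(A,C_{l-1})\cap E(C_{l-1},A).
\]
This is impossible, since the second set is open and misses $E(A,C_{l-1})$. The weaker statement follows.

Finally fix $Q$, and let $G$ be the set of $P$ for which the proposition fails. It is open by (B2). Suppose that $P\in G$, $S\in\pi(Q)$, and $\succsim_{S|P}$ equals $\succsim_{S|Q}$. Then $S$ is a proper subset of a block at $P$. The connected representation of that block has an edge leaving $S$, so an arbitrarily small change of $P$ alters $\succsim_{S|P}$. Thus, for each $S\in\pi(Q)$, the points at which $\succsim_S$ differs from $\succsim_{S|Q}$ are open and dense in $G$. If $G\neq\emptyset$, these finitely many sets intersect, contrary to the weaker statement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ce}]
Let $x$ and $y$ be certainty equivalents of $P$ and $Q$. If $\cB(x)\ne\cB(y)$, then by \eqref{eq:scheme} some common bracket gives $P$ and $Q$ different scores. This cannot happen if $P=Q$. If the marginals differ only on $S$, where $(S,v)\in\cB(x)$, that common bracket meets $S$ and so equals $(S,v)$. This proves everything except existence.

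For existence, use induction on the number of nondegenerate marginals. A sure outcome is its own certainty equivalent. Suppose that $P_i$ is nondegenerate. Replace it by a sure outcome, and let $(S,v)$ be the bracket of the resulting lottery that contains $i$. Choose $y_S$ with $v(y_S)=v(P)$. By induction, $(y_S,P_{-S})$ has a certainty equivalent $x$. By the first paragraph $(S,v)\in\cB(x)$. Hence $x$ is a certainty equivalent of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
$ii)\Rightarrow i)$. Fix $P$ and $i$, and let $(S,v)\in\cB(P)$ with $i\in S$. By Lemma~\ref{lem:ce} this bracket is used on the whole $i$-fiber. Two points of the fiber with equal scores have the same certainty equivalents. So $\succsim_{i|P}$ depends only on the expectation of the regular function $z\mapsto v(z,P_{S\setminus\{i\}})$. By Conditional Monotonicity this expectation represents $\succsim_{i|P}$.

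$i)\Rightarrow ii)$. It suffices to work on $\hat\cP$. The lotteries on a finite grid $F=\prod_iF_i$, $|F_i|\ge2$, form a system. A set that is joint at $P$ on one grid is joint on every larger grid. Hence the partition at $P$ is the same on all sufficiently large grids. Call it $\pi(P)$. By Lemma~\ref{lem:basic}(iii), the representations of a block $S$ on these grids combine into one index $v$ on $X_S$, which is regular. Let $\cB(P)$ consist of these pairs $(S,v)$.

Lemma~\ref{lem:two} shows that a change within one bracket that preserves its score preserves both $V$ and $\cB$. Proposition~\ref{prop:common} shows that any two lotteries share a bracket, since finitely many differences between indices are all visible on one grid.

To check \eqref{eq:scheme}, suppose that all brackets common to $\cB(x)$ and $\cB(y)$ give $x$ and $y$ equal scores. Replace $y_S$ by $x_S$ in these brackets, one at a time. This preserves $\cB(y)$. If some sources remain, Proposition~\ref{prop:common} and (B3), applied to their subsystem, yield another common bracket, which is absurd. So $\cB(x)=\cB(y)$.

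Let $w$ be the restriction of $V$ to $X$. If $x$ is a certainty equivalent of $P$, replacing $x_S$ by $P_S$ one bracket at a time shows that $V(P)=w(x)$. This is an SCB representation.

To see that it is finest, let $\cB'$ be the scheme of another one. By \eqref{eq:scheme}, any two lotteries either have the same bracketing or have different scores in a common bracket. Suppose that $i$ and $j$ are linked at $P$ but lie in different brackets of $\cB'(P)$. Change $P_i$ and $P_j$ so that the conditional preferences in both sources change. The new lottery shares with $P$ the bracket of $i$ or that of $j$. Its conditional preference in that source is then unchanged, a contradiction. So links never cross brackets of $\cB'$.

Given $S\in\pi(P)$, choose $Q$ on the $S$-fiber at which the links connect $S$. One bracket of $\cB'(Q)$ contains $S$. Either $\cB'(P)=\cB'(Q)$, or some common bracket meets $S$. In both cases the bracket containing $S$ belongs to $\cB'(P)$.
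\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cn}]
Each representation makes all one-source conditional preferences expected utility or trivial, so $ii)\Rightarrow i)$. For the converse we need an extra argument, because Monotonicity guarantees increasing indices only at sure backgrounds.

Call two nontrivial indices \emph{parallel} if one is an affine transformation of the other, with a slope of either sign. Suppose that all nontrivial indices in source 2 are parallel, and let $v$ be the one at a sure background. With $y=CE_v(q)$ and $u_y$ the index in source 1 given $y$, we have $(p,q)\sim(p,y)\sim(CE_{u_y}(p),y)$. Given $p$, the index in source 2 is a positive, negative or zero multiple of $v$. This gives CBB-CN. The symmetric case gives CFB-CN.

Otherwise, take any finite grid on which each source has two nonparallel indices, and let $K_1\times K_2$ be its product lotteries. Let $\xi_1(q)$ be the unit gradient of the index in source 1. It is defined and continuous on the open set where that index is nontrivial. Define $\xi_2(p)$ likewise.

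There is an interior $q^0$ at which $\xi_1$ is defined and not locally constant. If not, $\xi_1$ would take nonparallel constant values $\ell$ and $\ell'$ on two open sets. A conditional preference in source 2 is determined by its restriction to either set. It would thus be a function of $\ell(p)$ and also of $\ell'(p)$, hence constant by Lemma~\ref{lem:basic}(i), a contradiction. Choose $p^0$ symmetrically.

Around any interior point where both $\xi_i$ are defined, take small full-dimensional simplices, each with a unique best and a unique worst vertex. They form a system. At $(p^0,q^0)$ its sources are linked. By Proposition~\ref{prop:multi}, a connected $T$ represents $\succsim$ near that point.

Let $Z_1=\{p:\nabla_2T(p)=0\}$. Since $\nabla_2T$ is affine with nonconstant direction, $Z_1$ is empty or has codimension at least two. Let $O_1$ be the set of interior $p\notin Z_1$ near which $\xi_2$ is defined and equals the direction of $\nabla_2T$. Define $Z_2$ and $O_2$ likewise. By Lemma~\ref{lem:rigid} in small simplices, $T$ represents $\succsim$ near each point of $O_1\times O_2$. The slide argument in that lemma shows that $O_1$ is invariant under slides at backgrounds in $O_2$ that end in $\inte K_1\setminus Z_1$. These slides have at least two directions. By Lemma~\ref{lem:basic}(i), $O_1$ is open and closed in the connected set $\inte K_1\setminus Z_1$, so it is that set. Likewise $O_2=\inte K_2\setminus Z_2$.

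Let $y$ be a sure outcome of the grid. As $q\to\delta_y$ in $O_2$, the direction of $\nabla_1T(q)$ tends to $\xi_1(\delta_y)$. If $\nabla_1T(\delta_y)=0$, this direction is constant on rays from $\delta_y$, and hence constant on $O_2$, which is false. So $\nabla_1T(\delta_y)$ is a positive multiple of $\xi_1(\delta_y)$. By Monotonicity and symmetry, $T$ is strictly increasing on the grid in both coordinates. Thus $T$ is a system, and $Z_1$ and $Z_2$ miss the simplices. By Lemma~\ref{lem:basic}(ii), applied to $T$, it represents $\succsim$ on $K_1\times K_2$. Enlarging the grid and using Lemma~\ref{lem:basic}(iii) gives EU-CN.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seq}]
For $n=2$, use Theorem~\ref{thm:cn} and Conditional Monotonicity. In the analytic case, fix $P$ and a large grid. By Proposition~\ref{prop:common}, $K$ is covered by the closed sets on which $\succsim_S$ equals $\succsim_{S|P}$, for $(S,v)\in\cB(P)$. One of them has an interior point. Near it, the $2\times2$ minors of $(\nabla_SV,\nabla_Sv)$ vanish. By analyticity they vanish on $\inte K$. By Lemma~\ref{lem:basic}(ii) and continuity, $v$ represents $\succsim_S$ throughout $K$. There are finitely many brackets in $\cB(P)$, so one works on arbitrarily large grids, and hence on $\hat\cP$. Fix $x_S$ and use induction.
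\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
EU and BIB satisfy Conditional Independence and are affine on mixtures of compatible lotteries. Under the other three models, the premise of Correlation Consistency never holds. So $ii)\Rightarrow i)$.

For the converse, by Theorem~\ref{thm:cn} we may assume that two lotteries $W\succ W'$ have the same marginals. By mixture continuity, some lottery lies strictly between any two strictly ranked lotteries. Hence small common shifts of $W$ and $W'$ preserve their ranking. By shifting up and then slightly down, we can make their first marginal avoid any given finite set.

\emph{Substitution.} We follow an idea from Zhang's proof of his second theorem. Let $R\sim R'$ be compatible with $Q$, and take $W$ compatible with all three. Two applications of Correlation Consistency give, for $\alpha,\beta\in(0,1)$,
\[
\alpha[\beta W+(1-\beta)Q]+(1-\alpha)R\ \succ\ \alpha[\beta W'+(1-\beta)Q]+(1-\alpha)R'.
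\]
Let $\beta\to0$. The weak ranking survives, since otherwise a lottery strictly between the limits would contradict mixture continuity. Exchanging $R$ and $R'$ gives
\begin{equation}\label{eq:sub}
\alpha Q+(1-\alpha)R\sim\alpha Q+(1-\alpha)R'.
\end{equation}

\emph{Interior lotteries.} Call a lottery interior if it is supported in $\inte X$. Each level in the open interval $I=V(\inte X)$ is attained by interior outcomes with infinitely many first coordinates. For interior $P$, let $\mu_P$ be the distribution on $I$ of the level $V(x,P_{2|x})$ of its components, where $x$ is drawn from $P_1$.

A mixture of components that all have level $t$ is indifferent to an interior outcome $(x,y)$ of level $t$. Indeed, by \eqref{eq:sub} we can replace the components one at a time by lotteries $(p_k,y)\sim(x,y)$, where the $p_k$ are two-point lotteries with previously unused supports. Conditional Independence then applies. Using \eqref{eq:sub} again, we can replace the whole part of $P$ at each level by one outcome with an unused first coordinate. So $\mu_P=\mu_Q$ implies $P\sim Q$.

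Thus $\succsim$ induces a weak order on the finitely supported distributions on $I$. Such distributions can be realized by pairwise compatible lotteries, and their mixtures by the corresponding mixtures. By \eqref{eq:sub} and the Herstein--Milnor theorem, interior lotteries are ranked by
\[
U(P)=\sum_xP_1(x)\,\psi\big(V(x,P_{2|x})\big)
\]
for a strictly increasing $\psi$. For interior $y$, the function $\psi\circ V(\cdot,y)$ is an expected utility index in source 1, so $\psi$ is continuous.

\emph{All lotteries.} The set $V(X)$ adds to $I$ at most the values of a best and a worst outcome. Suppose that $(\bar x,\bar y)$ is best and $\psi$ is unbounded above. Fix an interior $x'$, and let interior outcomes $(x,y)$ increase to $(\bar x,\bar y)$. Then $U(\frac12\delta_x+\frac12\delta_{x'},y)\to\infty$. By continuity $(\frac12\delta_{\bar x}+\frac12\delta_{x'},\bar y)\sim(\bar x,\bar y)$, contrary to Monotonicity. The worst outcome is treated in the same way. So $\psi$ extends continuously to $V(X)$, and $U$ is defined on $\cP$.

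Small shifts do not merge atoms of $P_1$, so $U(P^\epsilon)\to U(P)$ as $\epsilon\to0$. Two successive shifts make any lottery interior. Hence, for interior $M$, $P\succ M$ implies $U(P)\ge U(M)$, and $M\succ P$ implies $U(M)\ge U(P)$. If $P\succ Q$, there are interior $M,M'$ with $P\succ M\succ M'\succ Q$, so $U(P)>U(Q)$. If $U(P)>U(Q)$, choose interior $M,M'$ with $U(P)>U(M)>U(M')>U(Q)$. Then $P\succsim M\succ M'\succsim Q$. So $U$ represents $\succsim$.

\emph{The functional form.} Put $w=\psi\circ V$ on $X$. Write $U(x,q)=\phi_x(v_x(q))$, where $v_x$ is the index in source 2 given $x$, and $\phi_x$ is continuous and strictly increasing. If all $v_x$ are equivalent, $U$ is BIB.

Otherwise each $x$ has an $x'$ such that $v_{x'}$ is not equivalent to $v_x$. The pair $(s,t)=(v_x(q),v_{x'}(q))$ then ranges over a convex set with nonempty interior. At the background $\frac12\delta_x+\frac12\delta_{x'}$, the preference is represented by $\phi_x(s)+\phi_{x'}(t)$. By Conditional Independence it is also represented by an affine function of $q$. That function depends only on $(s,t)$, so it can be written as $as+bt$ with $a,b>0$. At interior points and for small $h$, it follows that
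\[
\phi_x(s+h/a)-\phi_x(s)=\phi_{x'}(t+h/b)-\phi_{x'}(t).
\]
The increments of $\phi_x$ are thus locally independent of $s$. By continuity $\phi_x$ is affine. This holds for every $x$, so $U$ is EU with index $w$, and $w$ is regular because its score represents $\succsim$ on $\hat\cP$.
\end{proof}

\end{document}
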